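\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hM}{\widehat M}
\newcommand{\cA}{\mathcal A}
\newcommand{\pb}{\operatorname{pb}^+}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}

\begin{document}
\title{Time-Dependent Interlinking and Wrapped Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
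\maketitle

\begin{abstract}
Ganor showed that a bar in the wrapped Floer barcode of two Lagrangians bounds a Poisson bracket invariant from below, and so forces chords of autonomous Hamiltonians. We prove that the same bar forces chords of arbitrary time-dependent Hamiltonians, with the same constant, inside every time interval of the predicted length. We also prove that the Poisson bracket bound survives stabilization. This settles the wrapped Floer version of a conjecture of Entov and Polterovich. The results follow from a theorem on arbitrary nested compact sets, with no contact type or conicality condition between them. Both the constant and the range of Ganor's bound are shown to be optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Interlinking \cite{BEP,EP17} is a mechanism by which the values of a Hamiltonian on two sets force its flow to connect two other sets. Ganor \cite{Gan} detected it with wrapped Floer homology for autonomous Hamiltonians. Here we allow any dependence on time.

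On a symplectic manifold $(W,\omega)$ we use the conventions $\omega(X_H,\cdot)=-dH$ and $\{F,G\}=dF(X_G)$. Let $X_0,X_1,Y_0,Y_1$ be compact sets with $X_0\cap X_1=Y_0\cap Y_1=\emptyset$. Let $H\colon W\times[0,T]\to\R$ be \emph{complete}, meaning that its flow $\varphi^{s,t}$ from time $s$ to time $t$ always exists. A \emph{chord from $X_0$ to $X_1$} is a trajectory $\gamma$ with $\gamma(s)\in X_0$ and $\gamma(t)\in X_1$ for some $0\le s<t\le T$. Put
\[
\Delta_H(t)=\min_{Y_1}H_t-\max_{Y_0}H_t .
\]

\begin{definition}\label{def:uniform}
The pair $(Y_0,Y_1)$ \emph{uniformly $\kappa$-interlinks} $(X_0,X_1)$ if, for every $T$, every complete $H\colon W\times[0,T]\to\R$ with $\Delta_H\ge0$ and $\int_0^T\Delta_H\,dt\ge\kappa$ has a chord from $X_0$ to $X_1$.
\end{definition}

If $H$ is defined for all times and $\Delta_H\ge\Delta>0$, this gives a chord within \emph{every} time interval of length $\kappa/\Delta$. The $\kappa$-interlinking of \cite{EP17} asks for one chord of time-length at most $\kappa/\Delta$, and concerns time-periodic $H$ only. Autonomous $\kappa$-interlinking concerns time-independent $H$ only. Definition \ref{def:uniform} implies both.

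\begin{mainthm}\label{thm:cot}
Let $x\ne y$ be points at distance $d$ in a closed connected Riemannian manifold $N$, and let $0\le a<b$. In $T^*N$ put
\[
Y_0=\{|p|=a\},\qquad Y_1=\{|p|=b\},
\]
and let $X_0,X_1$ be the parts of $T_x^*N,T_y^*N$ where $a\le|p|\le b$. Then each of the pairs $(X_0,X_1)$, $(Y_0,Y_1)$ uniformly $d(b-a)$-interlinks the other, for either ordering within each pair. No smaller constant works, even for autonomous Hamiltonians.
\end{mainthm}

\begin{remark}
Autonomous interlinking with this constant is \cite[Theorem 1]{Gan}. Time-periodic results were known for Lagrangian tetragons \cite{EP17} and, without control of the direction of the chord, for cotangent bundles of tori \cite[Theorem 1.13]{BEP}. For tori, \cite{Gan} also reports a dichotomy of Rauch between interlinking and escape to infinity. For $N=\R^n$ with $n>1$, \cite[Theorem 1.1B]{EP22} treats periodic $H$ when $\partial H/\partial t$ is small, with a loss in the constant. Remark \ref{rem:Rn} removes both the assumption and the loss.
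\end{remark}

We pass to the general setting. Let $(M,\lambda)$ be a Liouville domain with completion $\hM$ and radial coordinate $r$, extended by $0$ on the core. Write $M_a=\{r\le a\}$, so that $M_0=\partial M_0$ is the core. Throughout, $L,L'\subset\hM$ are the completions of two disjoint, exact, asymptotically conical Lagrangians in $M$, with Legendrian boundaries $\Lambda,\Lambda'$. We assume that $\lambda|_L$ and $\lambda|_{L'}$ have primitives $f_L,f_{L'}$ vanishing outside $M$. Reeb chords always go from $\Lambda$ to $\Lambda'$. If they are all transverse, the action-filtered wrapped Floer homology $HW^s(M,L\to L')$ over $\Z/2$ has a barcode. This is the setting of \cite{Gan}.

The Poisson bracket invariant of \cite{BEP,EP17} is
\[
\pb_W(X_0,X_1,Y_0,Y_1)=\inf\max_W\{F,G\},
\]
where $F,G\in C_c^\infty(W)$ satisfy $F|_{X_0}\le0$, $F|_{X_1}\ge1$, $G|_{Y_0}\le0$ and $G|_{Y_1}\ge1$. We identify a closed manifold $Q$, possibly a point, with the zero section of $T^*Q$.

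\begin{mainthm}\label{thm:main}
Suppose that the barcode contains a bar $(\mu,C\mu]$ with $\mu>0$ and $1<C\le\infty$. Let $0\le a<b$, with $b\le Ca$ if $C<\infty$, and let $L,L'$ be conical in $\{r>a\}$. Put
\[
X_0=L\cap\{a\le r\le b\},\quad X_1=L'\cap\{a\le r\le b\},\quad Y_0=\partial M_a,\quad Y_1=\partial M_b .
\]
\begin{enumerate}
\item For every closed $Q$, the pair $(Y_0\times Q,Y_1\times Q)$ uniformly $\mu(b-a)$-interlinks $(X_0\times Q,X_1\times Q)$ in $\hM\times T^*Q$, and
\begin{equation}\label{eq:pb}
\pb_{\hM\times T^*Q}(X_0\times Q,X_1\times Q,Y_0\times Q,Y_1\times Q)\ge\frac1{\mu(b-a)} .
\end{equation}
Equality holds if $\mu$ is the length of the shortest Reeb chord.
\item The pair $(X_0,X_1)$ uniformly $\mu(b-a)$-interlinks $(Y_1,Y_0)$ in $\hM$.
\end{enumerate}
\end{mainthm}

\begin{remark}
The main theorem of \cite{Gan} is \eqref{eq:pb} with $Q$ a point. Section 7 of that paper records the conjecture, attributed to \cite{EP22}, that an infinite bar implies non-autonomous interlinking, and raises it for wrapped Floer homology. Theorem \ref{thm:main} proves it in that setting, and for finite bars as well. The condition $b\le Ca$ cannot be relaxed; see Proposition \ref{prop:range}.
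\end{remark}

Behind Theorem \ref{thm:main} is a statement about arbitrary compact sets $K_0\subset K_1$ in $\hM$. For each bounded open interval $I$ of actions there is a restriction map $\res\colon HW^I(K_1)\to HW^I(K_0)$, defined in Section \ref{ssec:compact} with no transversality assumption. Set
\[
\kappa(K_0,K_1)=\inf\bigl\{\,|I| \;:\; \res\colon HW^I(K_1)\to HW^I(K_0)\text{ is nonzero}\bigr\}.
\]

\begin{mainthm}\label{thm:general}
Let $K_0,K_1\subset\hM$ be compact, with $\emptyset\ne K_0\subset\Int K_1$ and $\kappa=\kappa(K_0,K_1)<\infty$. Put
\[
S=K_1\setminus\Int K_0,\quad X_0=L\cap S,\quad X_1=L'\cap S,\quad Y_i=\partial K_i .
\]
\begin{enumerate}
\item For every closed $Q$, the pair $(Y_0\times Q,Y_1\times Q)$ uniformly $\kappa$-interlinks $(X_0\times Q,X_1\times Q)$. In particular $\kappa>0$, and this quadruple has $\pb\ge1/\kappa$.
\item The pair $(X_0,X_1)$ uniformly $\kappa$-interlinks $(Y_1,Y_0)$.
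\end{enumerate}
\end{mainthm}

\begin{remark}
Entov and Polterovich \cite{EP26} recently bounded Poisson bracket invariants of non-cylindrical Lagrangian cobordisms over contactizations $P\times\R$. They use Legendrian contact homology and the \emph{retreat} of a morphism of persistence modules, that is, the least drop in birth time of a class with nonzero image. By Lemma \ref{lem:retreat}, $\kappa(K_0,K_1)$ is at most the corresponding retreat of $\res$.
\end{remark}

The proof in \cite{Gan} deforms the symplectic form, and uses that $Y_0$ and $Y_1$ separate $\hM$. Their stabilizations do not separate $\hM\times T^*Q$, and we proceed differently. We make the starting time $s$ and the arrival time $t$ of a trajectory into variables of the action functional. We then add a function of auxiliary variables which forces the energy at both times to lie between the values of $H$ on $Y_0$ and on $Y_1$. This function is modeled on microlocal cut-off kernels as in \cite{Tam}. Critical points near the boundary $s=t$ are sorted by the sign of the normal derivative, an idea taken from Barannikov \cite{Bar}.

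\subsection{Structure of the Paper}
Sections \ref{sec:pb}, \ref{sec:pers} and \ref{sec:floer} prepare the tools on Poisson brackets, barcodes and Floer homology. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:proof}. Section \ref{sec:cot} treats cotangent bundles and the optimality of the range. Section \ref{sec:disc} lists what remains open.

\section{Poisson Bracket Invariant}\label{sec:pb}

\begin{lemma}\label{lem:basic}
Let $X_0,X_1,Y_0,Y_1$ be as in Definition \ref{def:uniform}.
\begin{enumerate}
\item If $(Y_0,Y_1)$ does not uniformly $\kappa$-interlink $(X_0,X_1)$, there are $T>\kappa$ and a compactly supported $H\colon W\times[0,T]\to\R$ with $H<0$ on $Y_0$, $H>1$ on $Y_1$, and no chord from $X_0$ to $X_1$.
\item Suppose that $(Y_0^j,Y_1^j)$ uniformly $\kappa_j$-interlinks $(X_0^j,X_1^j)$, that $\kappa_j\to\kappa$, and that $X_i^j,Y_i^j$ eventually lie in any given neighborhoods of $X_i,Y_i$. Then $(Y_0,Y_1)$ uniformly $\kappa$-interlinks $(X_0,X_1)$.
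\item Uniform $\kappa$-interlinking implies $\pb_W(X_0,X_1,Y_0,Y_1)\ge1/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $H$ violating Definition \ref{def:uniform}. The set $\bigcup_{s\le t}\varphi^{s,t}(X_0)$ is compact and misses $X_1$. Cut $H$ off away from this set and from $Y_0\cup Y_1$. The absence of chords now persists under small perturbations. Adding a small bump function near $Y_1$, we arrange $\Delta_H>0$ and $\int\Delta_H>\kappa$. Choose smooth functions with
\[
\max_{Y_0}H_t<c_0(t)<c_1(t)<\min_{Y_1}H_t,\qquad \int(c_1-c_0)\,dt>\kappa .
\]
Subtract $c_0(t)$, use $\int_0^t(c_1-c_0)$ as the new time, and cut off again. This proves Item 1.

The properties of this $H$ persist for small neighborhoods of the four sets, which gives Item 2. For Item 3, let $(F,G)$ be a pair in the definition of $\pb$. Then $G$ has a chord of time-length at most $\kappa$, and $F$ grows by at least $1$ along it.
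\end{proof}

The upper bound comes from a one-sided variant of the averaging in \cite{BEP}.

\begin{lemma}\label{lem:upper}
Let $L,L'$ be conical in $\{r>a\}$, with no Reeb chord shorter than $\ell$, and let $b>a$. For compact sets $X_0\subset L$, $X_1\subset L'$, $Y_0\subset M_a$ and $Y_1\subset\{r\ge b\}$, the left side of \eqref{eq:pb} is at most $1/(\ell(b-a))$.
\end{lemma}

\begin{proof}
Let $\phi^t$ be the flow of the Reeb field $\mathcal R$, and fix $0<\ell'<\ell$. Choose $\rho\ge0$ on $\partial M$, positive on $\Lambda$ and zero on $\phi^{-t}(\Lambda')$ for $0\le t\le\ell'$. Put
\[
F_0=\frac1{\ell'}\int_0^{\ell'}\exp\Bigl(-\int_0^t\rho\circ\phi^{-s}\,ds\Bigr)dt .
\]
Then $F_0=1$ on $\Lambda'$, and $F_0\le\eps$ on $\Lambda$ once $\rho$ is scaled up. Moreover,
\[
dF_0(\mathcal R)=-\rho F_0+\frac1{\ell'}\Bigl(1-\exp\Bigl(-\int_0^{\ell'}\rho\circ\phi^{-s}ds\Bigr)\Bigr)\le\frac1{\ell'} .
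\]
Let $G=u(r)$ rise from $0$ to $1$ within $[a+\eps,b-\eps]$, with $0\le u'\le1/(b-a-3\eps)$. On this shell put $F=(F_0-\eps)/(1-\eps)$. Extend $F$ with compact support so that $F|_{X_0}\le0$ and $F|_{X_1}\ge1$, and cut $G$ off away from $Y_1\cup\operatorname{supp}F$. Then $\{F,G\}=u'\,dF(\mathcal R)$. Letting $\eps\to0$ and $\ell'\to\ell$ gives the bound when $Q$ is a point. In general, multiply $F$ and $G$ by the same cutoff on $T^*Q$. This multiplies the bracket by the square of the cutoff.
\end{proof}

\section{Persistence Modules}\label{sec:pers}

The barcode of a smooth function on a closed manifold is that of the $\Z/2$-homology of its sublevel sets. We use the following standard facts.
\begin{itemize}
\item[(P1)] A finite-dimensional filtered complex is a filtered direct sum of one-dimensional complexes and of complexes with two generators and $\partial\xi_+=\xi_-$. The former give the infinite bars. The latter give the finite bars, whose endpoints are the levels of $\xi_-$ and $\xi_+$ \cite{Bar}.
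\item[(P2)] Finite endpoints of bars of $f$ are critical values. A level containing exactly one critical point, which is nondegenerate, is an endpoint of exactly one bar.
\item[(P3)] If $|f-\tilde f|\le A$, then each bar of $f$ longer than $2A$ has its endpoints within $A$ of those of a bar of $\tilde f$ \cite{CEH}.
\item[(P4)] If $\min\tilde f=0$, then each bar of $f$ is a bar of $f(z)+\tilde f(\tilde z)$ on the product. Indeed, tensor it with the infinite bar born at the minimum of $\tilde f$.
\end{itemize}

\section{Wrapped Floer Homology}\label{sec:floer}

\subsection{Action Windows}
Let $V$ be the product of $\hM$ with finitely many cotangent bundles of closed manifolds, possibly none. A \emph{$1$-chord} of $H\colon V\times[0,1]\to\R$ is a trajectory $\gamma\colon[0,1]\to V$ from $L$ times the zero sections to $L'$ times the zero sections. As in \cite{Gan}, its action is
\[
\cA_H(\gamma)=f_L(\gamma(0))-f_{L'}(\gamma(1))+\int\gamma^*\lambda_V-\int_0^1H_\tau(\gamma(\tau))\,d\tau ,
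\]
where $\lambda_V$ is the sum of the Liouville forms.

We call $H$ \emph{admissible} if, for some large $R$ and some slope $m\ge0$ that is not the length of a Reeb chord:
\begin{itemize}
\item on $\{r\ge R\}$, the function $H-mr$ does not depend on the point of $\hM$;
\item for each cotangent factor, on $\{|p|\ge R\}$ the function $H$ does not depend on the point of that factor.
\end{itemize}
Then the $1$-chords form a compact set, and the set $\Spec(H)$ of their actions is compact and nowhere dense. We use almost complex structures that split outside a compact set, with each factor cylindrical at infinity. The maximum principle then applies to each factor separately, and exactness excludes bubbling.

Hence the usual construction \cite{AS,AM} gives groups $HF^I(H)$ for $I=(\alpha,\beta)$, where $-\infty\le\alpha<\beta<\infty$. They are generated by the $1$-chords with action in $I$ of a small nondegenerate perturbation. Whenever we write $HF^I(H)$, the endpoints of $I$ lie outside $\Spec(H)$. The following properties are standard; compare \cite{BPS}.
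\begin{itemize}
\item[(F1)] For $H\le H'$ there are functorial continuation maps $HF^I(H)\to HF^I(H')$. They commute with the exact sequences $HF^{(-\infty,\alpha)}\to HF^{(-\infty,\beta)}\to HF^{(\alpha,\beta)}$.
\item[(F2)] For a constant $c\ge0$ we have $HF^I(H+c)=HF^{I+c}(H)$, and continuation from $H$ to $H+c$ is induced by the identity on generators. It vanishes if $c\ge|I|$.
\item[(F3)] A smooth path $H^\sigma$ with fixed $R$ and $m$, whose spectra avoid $\partial I$, induces an isomorphism $HF^I(H^0)\cong HF^I(H^1)$. For two such paths with $H^\sigma\le H'^\sigma$, these isomorphisms commute with continuation.
\end{itemize}

\begin{lemma}\label{lem:agree}
Let $H\le H'$. Suppose that $H=H'$ on an open subset of $V\times[0,1]$ containing the graph of every $1$-chord of $H$ or $H'$ with action in $\bar I$. Then $HF^I(H)\to HF^I(H')$ is an isomorphism.
\end{lemma}

\begin{proof}
Add the same small generic function to $H$ and $H'$. Both become nondegenerate, and by compactness the hypothesis persists. The two complexes now have the same generators, with the same actions. Use a monotone homotopy of convex combinations. A continuation strip from $\gamma$ to $\gamma'$ has energy at most $\cA(\gamma)-\cA(\gamma')$. If the actions are equal, it is therefore stationary and $\gamma=\gamma'$. The stationary strip at each generator is a regular solution. So the chain map is triangular with ones on the diagonal.
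\end{proof}

\subsection{Families of Hamiltonians}
Let $\mathbf H=(H_z)_{z\in Z}$ be a smooth family of admissible Hamiltonians on $\hM\times T^*Q$, with fixed $R$ and $m$, parametrized by a closed manifold $Z$. Choose an admissible reference Hamiltonian $H^{\rm ref}$ of slope $m$, and a compactly supported cutoff $\rho$ on $T^*Z$ equal to $1$ on a large disc bundle. Then $\rho H_z+(1-\rho)H^{\rm ref}$ is admissible on $\hM\times T^*Q\times T^*Z$. We denote its Floer homology by $HF^I(\mathbf H)$.

Where $\rho=1$, Hamilton's equations give $\dot z=0$ and $\dot p=-\partial_zH_z$. Since $\partial_zH_z$ is bounded, trajectories from the zero section stay in that region. So the $1$-chords correspond to the \emph{critical points} of $\mathbf H$: pairs $(z,\gamma)$ such that
\[
\gamma\text{ is a $1$-chord of }H_z,\qquad \partial_z\cA_{H_z}(\gamma)=0 .
\]
The action is the critical value $\cA_{H_z}(\gamma)$. By (F3), neither the groups nor the continuation maps depend on $\rho$ or on the references, provided the references are ordered as the families are. Lemma \ref{lem:agree} applies to ordered families that agree over an open subset of $Z$ containing all their critical points with value in $\bar I$.

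A Hamiltonian $h$ on $\hM$ and a function $f$ on $Z$ give a family $h-f=(h-f(z))_z$, independent of the point of $T^*Q$.

\begin{lemma}\label{lem:kunneth}
Let $h\le h'$ be admissible on $\hM$, with equal slopes.
\begin{enumerate}
\item Let $(c_-,c_+]$ be a finite bar of $f$, and let $|J|<c_+-c_-$. If $HF^{J-c_-}(h)\to HF^{J-c_-}(h')$ is nonzero, so is $HF^J(h-f)\to HF^J(h'-f)$.
\item Let $\min f=0$. If $HF^J(h)\to HF^J(h')$ is nonzero, so is the map of families $HF^J(h-f)\to HF^J(h'-0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h$ and $h'$ as references, and use split perturbations and split almost complex structures. The perturbations are so small that they move no action across an endpoint of a window. Then
\[
CF(h-f)=CF(h)\otimes C_Q\otimes C(f),
\]
actions add, and continuation maps are tensor products. Here $C(f)$ is the Floer complex of $-\rho f$ for the zero section of $T^*Z$, and it has the barcode of $f$ \cite{MO}. Likewise $C_Q$ computes $H_*(Q)$ at level $0$. It has a one-dimensional summand, so we may omit it.

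In Item 1, (P1) gives a summand $\langle\xi_+,\xi_-\rangle$ of $C(f)$ at levels $c_\pm$. Its contribution in the window $J$ is
\[
CF^{J-c_+}(h)\otimes\xi_+\ \oplus\ CF^{J-c_-}(h)\otimes\xi_- .
\]
The intervals $J-c_+$ and $J-c_-$ are disjoint, so the differential does not mix the two terms. The second term exhibits the given map as a direct summand.

In Item 2, take a cycle at level $0$ in $C(f)$ which is nonzero in total homology. Continuation $C(f)\to C(0)$ is a quasi-isomorphism, and $C(0)$ sits at level $0$. Hence the identity factors as $\Z/2\to C(f)\to C(0)\to\Z/2$ through filtered chain maps. Now tensor with $CF(h)\to CF(h')$.
\end{proof}

\subsection{Compact Sets and Restriction Maps}\label{ssec:compact}
Following the pattern of \cite{FH,BM}, for a compact $K\subset\hM$ we put
\[
HW^I(K)=\varinjlim HF^I(H),
\]
over admissible $H$ on $\hM$ that are negative on $K$. For $K_0\subset K_1$, the inclusion of directed sets defines $\res$. We write $HW^s$ for $HW^{(-\infty,s)}$. The Hamiltonians used in \cite{Gan} are cofinal for $K=M$, so $HW^s(M)=HW^s(M,L\to L')$.

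\begin{lemma}\label{lem:retreat}
Let $\alpha<\beta$ and $\xi\in HW^\beta(K_1)$. If $\res\xi$ is not in the image of $HW^\alpha(K_0)$, then $\kappa(K_0,K_1)\le\beta-\alpha$.
\end{lemma}

\begin{proof}
Direct limits are exact. By (F1), $\res\xi$ has nonzero image in $HW^{(\alpha,\beta)}(K_0)$, and this image is the restriction of the image of $\xi$ in $HW^{(\alpha,\beta)}(K_1)$.
\end{proof}

\begin{lemma}[{\cite[Lemma 3.1]{AM}, \cite[Lemma 4.4]{Gan}}]\label{lem:scale}
Suppose that all Reeb chords are transverse, that $0<a<b$, and that $L,L'$ are conical near $\{r\ge a\}$. There are isomorphisms of persistence modules $HW^s(M_c)\cong HW^{s/c}(M)$ for $c=a,b$. Under them, $\res$ is the persistence map $HW^{s/b}(M)\to HW^{s/a}(M)$.\qed
\end{lemma}

\begin{lemma}\label{lem:h1}
Suppose that $\res\colon HW^I(K_1)\to HW^I(K_0)$ is nonzero. For every large $R$ there is an autonomous admissible $h_1=h_\infty+k_1$ such that:
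\begin{itemize}
\item $h_\infty=0$ on $M_R$, while $k_1$ is constant on $\{r\ge R\}$ and is a negative constant near $K_1$;
\item $HF^I(h_1)\to HF^I(h)$ is nonzero for every admissible $h\ge h_1$ which is negative on $K_0$ and whose spectrum avoids $\partial I$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent a class with nonzero restriction in some $HF^I(H')$, where $H'<0$ on $K_1$. Take a radial $h_\infty$, vanishing on $M_R$, with the slope of $H'$. Then $H'-h_\infty$ is bounded, and is negative near $K_1$. So it is dominated by a function $k_1$ of the required form. Add a small positive constant to make $\Spec(h_1)$ avoid $\partial I$. The nonzero map $HF^I(H')\to HW^I(K_0)$ factors through $HF^I(h_1)\to HF^I(h)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:general}]
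Let $a<a'<b$, so that $b/a'<C$. Take $\beta>b\mu$ with $\beta/a'<C\mu$. The generator of the bar in $HW^{\beta/b}(M)$ maps to an element of $HW^{\beta/a'}(M)$ outside the image of $HW^\mu(M)$. Lemmas \ref{lem:scale} and \ref{lem:retreat}, with $\alpha=a'\mu$ and $\beta\downarrow b\mu$, give
\[
\kappa(M_{a'},M_b)\le\mu(b-a') .
\]
Apply Theorem \ref{thm:general}, and let $a'\downarrow a$ using Lemma \ref{lem:basic}(2). This proves both interlinking statements. Lemma \ref{lem:basic}(3) gives \eqref{eq:pb}, and Lemma \ref{lem:upper} gives the case of equality.
\end{proof}

Sections \ref{ssec:prep}--\ref{ssec:end} prove Item 1 of Theorem \ref{thm:general}, and Section \ref{ssec:reverse} proves Item 2.

\subsection{Preparing the Hamiltonians}\label{ssec:prep}
Suppose that the interlinking in Item 1 fails. Lemma \ref{lem:basic} gives $T>\kappa$ and a compactly supported $H$ on $(\hM\times T^*Q)\times[0,T]$ with no chord from $X_0\times Q$ to $X_1\times Q$. There are disjoint, relatively compact, open neighborhoods $U_0\subset\Int K_1$ of $Y_0$ and $U_1\subset\hM\setminus K_0$ of $Y_1$, with $H<0$ on $U_0\times Q$ and $H>1$ on $U_1\times Q$. Define open sets
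\[
O_0=K_0\cup U_0,\qquad O_1=(\hM\setminus K_1)\cup U_1 .
\]
The complement of $O_0\cup O_1$ lies in $S$.

We first extend the two inequalities to these sets. Let $D>\max|H|+1$. Choose $k\colon\hM\to[-D,D]$, zero near $S$, nonpositive on $K_0$ and nonnegative off $K_1$, with $k=-D$ on $K_0\setminus U_0$ and $k=D$ off $K_1\cup U_1$. Its flow $\psi^t$ fixes all points of $S$ and all points outside $U_0\cup U_1$. In particular it preserves $U_0$ and $U_1$. The isotopy $\psi^t\varphi^{0,t}$ has no chord either, because $\psi^t$ fixes $X_0$ and $X_1$. Replace $H$ by its Hamiltonian $k+H_t\circ\psi^{-t}$. Now
\begin{equation}\label{eq:sign}
H<0\ \text{ on }O_0\times Q,\qquad H>1\ \text{ on }O_1\times Q .
\end{equation}

Choose $I=(\alpha,\beta)$ of length $\ell<T$ on which $\res\ne0$. Shift time so that $[0,\ell]$ lies in the interior of the time interval. Let $\mathbb S=\R/(2\ell+10)\Z$, and precompose $t\mapsto H_t$ with a smooth map from $\mathbb S$ to the time interval that is the identity near $[0,\ell]$. Then $H$ is periodic, \eqref{eq:sign} holds at all times, and there is no chord within $[0,\ell]$.

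Take $h_1=h_\infty+k_1$ from Lemma \ref{lem:h1}, with $R$ so large that $H$ is constant on $\{r\ge R\}$. Fix $E>0$ with
\begin{equation}\label{eq:E}
\max\Spec(h_1)-E<\alpha-\ell-3 .
\end{equation}
Choose $\rho_0\colon\hM\to[0,1]$, equal to $0$ on $K_0$ and to $1$ outside a compact subset of $O_0$. Let $h_0=h_\infty+k_0$ be $h_1+E\rho_0$ plus a small positive constant, so that $h_0<0$ on $K_0$ and $\Spec(h_0)$ avoids $\partial I$.

Since $L\cap L'=\emptyset$, the $1$-chords of $h_i$ are nonconstant and lie in $\{dh_i\ne0\}\subset O_0\cup O_1$. Together with \eqref{eq:E}, this gives:
\begin{equation}\label{eq:where}
\begin{aligned}
&\text{all $1$-chords of $h_1$ lie in $O_1$;}\\
&\text{all $1$-chords of $h_0$ with action at least $\alpha-\ell-3$ lie in $O_0$.}
\end{aligned}
\end{equation}

Next we concatenate the flows of $h_i$ and $H$. Let $\nu_1,\nu_2\ge0$ have integral $1$ and supports in $(0,\frac12)$ and $(\frac12,1)$, respectively. Put $n(\tau)=\int_0^\tau\nu_2$ and
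\[
\bar h_i=h_\infty+\nu_1(\tau)k_i,\qquad
G_{s,t}=(t-s)\,\nu_2(\tau)\,H_{s+(t-s)n(\tau)} .
\]
The spectrum is constant along the linear path from $h_i$ to $\bar h_i$. By (F3) and Lemma \ref{lem:h1},
\begin{equation}\label{eq:nonzero}
HF^I(\bar h_1)\to HF^I(\bar h_0)\quad\text{is nonzero.}
\end{equation}

Let $\gamma$ be a $1$-chord of $\bar h_i+G_{s,t}$, and write $\mathcal H(\tau)=H_{s+(t-s)n(\tau)}(\gamma(\tau))$. As $h_\infty$ Poisson commutes with $H$, along $\gamma|_{[1/2,1]}$ we have $\partial_tG_{s,t}=(n\mathcal H)'$ and $\partial_sG_{s,t}=((1-n)\mathcal H)'$. Therefore
\begin{equation}\label{eq:deriv}
\partial_s\cA(\gamma)=H_s(\gamma(\tfrac12)),\qquad \partial_t\cA(\gamma)=-H_t(\gamma(1)).
\end{equation}

\subsection{An Auxiliary Function with a Long Bar}
Choose a smooth $x\colon\mathbb S\to\R$, positive exactly on $(0,\ell+2)$, with $x(s)=s$ on $[0,\ell+1]$. Put $y(t)=x(\ell-t)$. We fix constants in the following order.
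\begin{itemize}
\item The number $\delta>0$ satisfies $10\delta<\min(\ell,1)$, and $\Spec(h_0)\cup\Spec(h_1)$ is more than $10\delta$ away from $\alpha$ and $\beta$.
\item The number $A\ge|\alpha|+\ell+1$ bounds $|H|$, $2|x|$ and $|x'|$. For $|t-s|\le\ell+2$ it also bounds $|G_{s,t}|$ and the absolute actions of all $1$-chords of $\bar h_i+G_{s,t}$. Put $B=10A$.
\item The number $\eps>0$ is sufficiently small in terms of all previous choices.
\end{itemize}

Let $\chi(\eta)=1/(1+\exp(-\eta/\eps))$. For $j=1,2$ take a circle $\mathbb S_j$ and a function $g_j$ on it with $|g_j|\le jB+1$. We require that $\{|g_j|<jB\}$ consist of two arcs, each mapped diffeomorphically onto $(-jB,jB)$. Call one of them the \emph{main arc}, and use $g_j$ as the coordinate on it. Choose $\chi_j\colon\mathbb S_j\to[0,1]$ equal to $\chi$ on the main arc and constant on the other arc. Define
\[
e(s,t,\eta,\zeta)=g_1(\eta)-x(s)\chi_1(\eta)+g_2(\zeta)-y(t)\chi_2(\zeta).
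\]
Note that $|e-g_1-g_2|\le A$ and $|e|\le33A$.

\begin{claim}\label{clm:main}
If $\partial_\eta e=\partial_\zeta e=0$ and $|e|<8A$, then $\eta,\zeta$ lie on the main arcs, $|\eta|,|\zeta|\le1$, and
\[
x(s)\chi'(\eta)=y(t)\chi'(\zeta)=1 .
\]
In particular $x(s)>0$ and $y(t)>0$.
\end{claim}

\begin{proof}
If $|g_1(\eta)|<B$, then $\partial_\eta e=0$ forces $\eta$ onto the main arc, with $x(s)\chi'(\eta)=1$. Thus $\chi'(\eta)\ge1/A$, which gives $|\eta|\le1$ for small $\eps$. The same applies to $\zeta$. Hence
\[
|g_1|\in[0,1]\cup[B,B+1],\qquad |g_2|\in[0,1]\cup[2B,2B+1].
\]
Unless both are at most $1$, we get $|e|\ge B-1-A\ge8A$.
\end{proof}

\begin{claim}\label{clm:bar}
The function $f_0(s,\eta,\zeta)=e(s,s,\eta,\zeta)$ has a bar $(c_-,c_+]$ with $|c_+|<\delta$ and $|c_-+\ell|<\delta$.
\end{claim}

\begin{proof}
At a critical point with $|f_0|<8A$, Claim \ref{clm:main} gives $0<s<\ell$. Nearby,
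\[
f_0=\eta+\zeta-s\chi(\eta)-(\ell-s)\chi(\zeta).
\]
The critical point equations give $\eta=\zeta$, $s=\ell/2$ and $\chi'(\eta)=2/\ell$. There are exactly two solutions $\eta=\pm\eta_*$, with $\eta_*>0$. Both are nondegenerate, since the Hessian determinant is $\ell\chi'(\eta)^2\chi''(\eta)\ne0$. From $\chi'=\chi(1-\chi)/\eps$ we see that $\eta_*\to0$ and $\chi(\eta_*)\to1$ as $\eps\to0$. So the two critical values $2\eta-\ell\chi(\eta)$, which we call $c_-<c_+$, tend to $-\ell$ and $0$.

By (P2), $c_-$ is an endpoint of a bar. The function $g_1+g_2$ has no critical value in $(-9A,9A)$, so by (P3) this bar has length at most $2A$. Its other endpoint is then a critical value in $(-8A,8A)$, and must be $c_+$.
\end{proof}

\subsection{Two Families and Their Critical Points}
Choose a smooth convex $w\colon\R\to[0,\infty)$ with $w=0$ on $(-\infty,0]$, $w'>0$ on $(0,\infty)$ and $w(\eps)>5B$. By convexity, $w\le\eps w'$ on $(-\infty,\eps]$. Choose smooth functions $\theta,\theta_+\ge0$ and $\vartheta,\vartheta_+$ on $\mathbb S$ such that
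\begin{align*}
\theta(u)&=w(-u)+w(u-\ell)\ \text{ on }[-\eps,\ell+\eps], & \theta&\ge5B\ \text{ elsewhere},\\
\theta_+(u)&=w(u)\ \text{ on }[-\eps,\eps], & \theta_+&\ge5B\ \text{ off }(-2\eps,\eps),\\
\vartheta(u)&=u\ \text{ on }[-1,\ell+1], & |\vartheta|&\le\ell+2,\\
\vartheta_+(u)&=u\ \text{ on }[-2\eps,2\eps], & |\vartheta_+|&\le3\eps .
\end{align*}
Over $Z=\mathbb S\times\mathbb S\times\mathbb S_1\times\mathbb S_2$, with coordinates $(s,u,\eta,\zeta)$, define
\begin{align*}
\bN_i&=\bar h_i+G_{s,t}-e(s,t,\eta,\zeta)-\theta(u), & t&=s+\vartheta(u),\\
\bP_i&=\bar h_i+G_{s,t}-e(s,t,\eta,\zeta)-\theta(u)-\theta_+(u), & t&=s+\vartheta_+(u).
\end{align*}
The term $\theta$ keeps the travel time $t-s$ near $[0,\ell]$, and $\theta+\theta_+$ keeps it near $0$.

We have $\bP_1\le\bP_0$ and $\bN_1\le\bN_0$. Also $\bP_i\le\bN_i$. This is immediate for $|u|\le2\eps$, and elsewhere $\theta_+\ge5B$ exceeds the change in $G_{s,t}-e$, which is at most $3A$.

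\begin{proposition}\label{prop:crit}
The family $\bN_1$ has no critical value in $[\alpha-\ell,\alpha+1]$. Every critical point of $\bP_0$ or $\bN_0$ with value in this interval has $-\eps<u<0$.
\end{proposition}

\begin{proof}
Consider such a critical point of $\bN_1$, $\bN_0$ or $\bP_0$. Let $\Theta=\theta$ for $\bN_i$, and $\Theta=\theta+\theta_+$ for $\bP_0$. The critical value is
\[
\cA(\gamma)+e+\Theta(u)\in[-A,A],
\]
where $\gamma$ is a $1$-chord of $\bar h_i+G_{s,t}$ with action $\cA(\gamma)$.

\emph{Locating the parameters.} We have $\Theta(u)\le35A<5B$. So $-\eps<u<\ell+\eps$, and $|u|<\eps$ in the case of $\bP_0$. In either case $t=s+u$, and we may use $(s,t)$ as local coordinates. By \eqref{eq:deriv}, criticality in $t$ gives $|\Theta'(u)|\le2A$. Hence $\Theta(u)\le2A\eps\le1$, and so $|e|\le3A$.

Claim \ref{clm:main} now applies. Represent $s$ in $(0,\ell+2)$. The number $t=s+u$ lies in $(-\eps,2\ell+3)$ and satisfies $y(t)>0$, so $t<\ell$. It follows that $s<\ell+\eps$. Thus $x(s)=s$ and $y(t)=\ell-t$ near the critical point, and criticality in $s$ and $t$ reads
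\begin{equation}\label{eq:energy}
H_s(\gamma(\tfrac12))=\chi(\eta)+\Theta'(u),\qquad H_t(\gamma(1))=\chi(\zeta)+\Theta'(u).
\end{equation}
Moreover $e\le\eta+\zeta\le2$, so $\cA(\gamma)\ge\alpha-\ell-3$.

\emph{The case $u\ge0$ for $\bN_i$, or $u=0$ for $\bP_0$.} Here $0<s\le t<\ell$ and $\Theta'(u)=0$. Both values in \eqref{eq:energy} therefore lie in $(0,1)$. The points $\gamma(\frac12)$ and $\gamma(1)$ belong to $\hM\times Q$, so by \eqref{eq:sign} they project outside $O_0\cup O_1$, hence into $S$. The flow of $\bar h_i$ fixes such points. Thus
\[
\gamma(\tfrac12)=\gamma(0)\in X_0\times Q,\qquad \varphi^{s,t}(\gamma(\tfrac12))=\gamma(1)\in X_1\times Q .
\]
This is impossible, since $X_0\cap X_1=\emptyset$ and $H$ has no chord within $[0,\ell]$.

\emph{The remaining cases.} Now $|t-s|<\eps$. As $t-s\to0$, the $1$-chords of $\bar h_i+G_{s,t}$ subconverge to those of $\bar h_i$. The sets $O_i$ are open, so \eqref{eq:where} gives $\gamma(1)\in O_i\times Q$ when $\eps$ is small.

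For $\bN_1$ with $u<0$ we have $\Theta'(u)<0$, so $H_t(\gamma(1))<1$ by \eqref{eq:energy}. This contradicts \eqref{eq:sign}. For $\bP_0$ with $u>0$ we have $\Theta'(u)>0$, so $H_t(\gamma(1))>0$. This also contradicts \eqref{eq:sign}. Only $\bP_0$ and $\bN_0$ with $-\eps<u<0$ remain.
\end{proof}

\subsection{Chords from \texorpdfstring{$X_0$ to $X_1$}{X0 to X1}}\label{ssec:end}
Put $f=f_0+\theta+\theta_+$, a function on $Z$. Choose an interval $J$ with endpoints within $\delta$ of $\alpha-\ell+5\delta$ and $\alpha$. We take these endpoints outside the spectra of the finitely many families used below. Continuation gives a commutative square
\[
\begin{array}{ccc}
HF^J(\bP_1)&\longrightarrow&HF^J(\bP_0)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
HF^J(\bN_1)&\longrightarrow&HF^J(\bN_0).
\end{array}
\]
By Proposition \ref{prop:crit}, the lower left group vanishes. The families $\bP_0$ and $\bN_0$ agree for $-\eps<u<0$, so by the same proposition and Lemma \ref{lem:agree} the right arrow is an isomorphism. Hence the top arrow is zero.

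Since $|\vartheta_+|\le3\eps$, the family $\bP_i$ is uniformly within $\delta$ of $\bar h_i-f$ for small $\eps$. Thus
\[
\bar h_1-\delta-f\ \le\ \bP_1\ \le\ \bP_0\ \le\ \bar h_0+\delta-f,
\]
and the map $HF^J(\bar h_1-\delta-f)\to HF^J(\bar h_0+\delta-f)$ is zero.

On the other hand, $f$ has the bar $(c_-,c_+]$ by Claim \ref{clm:bar} and (P4), and
\[
|J|\le\ell-3\delta<c_+-c_- .
\]
The endpoints of $J-c_-$ are within $7\delta$ of $\alpha$ and $\beta$. By the choice of $\delta$, the map $HF^{J-c_-}(\bar h_1-\delta)\to HF^{J-c_-}(\bar h_0+\delta)$ is the nonzero map \eqref{eq:nonzero}. This contradicts Lemma \ref{lem:kunneth}(1).

The interlinking in Item 1 of Theorem \ref{thm:general} follows. The zero Hamiltonian has no chord, so $\kappa>0$, and Lemma \ref{lem:basic}(3) bounds $\pb$.\qed

\subsection{Chords from \texorpdfstring{$Y_1$ to $Y_0$}{Y1 to Y0}}\label{ssec:reverse}
Suppose that Item 2 fails. Lemma \ref{lem:basic} gives a compactly supported $H$ on $\hM$, defined for a time $T>\kappa$, with $H<0$ on $X_0$, $H>1$ on $X_1$, and no chord from $Y_1$ to $Y_0$. Choose $I=(\alpha,\beta)$ of length $\ell<T$ with $\res\ne0$. Take $h_1$ from Lemma \ref{lem:h1} and $E$ as in \eqref{eq:E}. Shift the time interval to $[-3\sigma,\ell+3\sigma]$, where $\sigma>0$.

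A trajectory from $\hM\setminus\Int K_1$ to $K_0$ would meet $Y_1$ and later $Y_0$. So the compact set $\bigcup_{s\le t}\varphi^{t,s}(K_0)$ lies in $\Int K_1$. Let $\rho\ge0$ vanish near this set and equal $1$ off $\Int K_1$. For $t\ge-2\sigma$, the functions $\int_{-3\sigma}^t\rho\circ\varphi^{t,s}\,ds$ vanish on a fixed neighborhood of $K_0$. They have a positive lower bound off $\Int K_1$, and do not decrease along trajectories. Composing with a nondecreasing function, we obtain $\rho_t\colon\hM\to[0,1]$ with
\[
\rho_t=0\text{ near }K_0,\qquad \rho_t=1\text{ off }\Int K_1,\qquad \partial_t\rho_t+d\rho_t(X_{H_t})\ge0 .
\]

Put $F_t=h_1+E\rho_t$, viewed for each $t$ as an autonomous Hamiltonian. Choose an admissible $h_0$ of the same slope, negative on $K_0$, with $h_0\ge F_t$ for all $t$ and with spectrum avoiding $\partial I$. Then $HF^I(h_1)\to HF^I(h_0)$ is nonzero.

A $1$-chord $\gamma$ of $F_t$ is of one of two kinds. It may be a $1$-chord of $h_1$, lying outside $K_1$. Then its action is independent of $t$ and less than $\alpha-\ell-3$. Otherwise it lies in $\{d\rho_t\ne0\}\subset S$, where $\dot\gamma=X_{E\rho_t}$. It then joins $X_0$ to $X_1$, and
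\begin{equation}\label{eq:fast}
\partial_t\cA(\gamma)\le E\int_0^1d\rho_t(X_{H_t})\,d\tau=H_t(\gamma(0))-H_t(\gamma(1))<-1 .
\end{equation}

Let $Z$ be a circle containing the arc $\Gamma=[-\sigma,\ell+2\sigma]$. Choose a smooth $t\colon Z\to[-2\sigma,\ell+3\sigma]$ with $t(z)=z$ on $\Gamma$, and put $\mathbf F=(F_{t(z)})_z$. Choose smooth functions $f\le f_+$ on $Z$ such that:
\begin{itemize}
\item each has exactly one critical point on $\Gamma$, its global minimum, with $\min f=0$ and $\min f_+=\ell$;
\item $f'\le1$ and $f_+'\le1$ on $[-\sigma,\ell+\sigma]$, while $f=f_+$ on $[\ell+\sigma,\ell+2\sigma]$;
\item off $\Int\Gamma$ they are so large that all critical points of $\mathbf F-f$ and $\mathbf F-f_+$ there have value above $\beta+1$.
\end{itemize}
Such functions exist because $f$ can rise from $0$ to more than $\ell$ on $[0,\ell+\sigma]$ with slope below $1$.

Consider a critical point of $\mathbf F-f$ or $\mathbf F-f_+$ with value in $[\alpha-1,\beta+1]$. It lies over $\Int\Gamma$. If its $1$-chord were of the first kind, it would lie at the minimum of $f$ or $f_+$, with value below $\alpha-3$. So \eqref{eq:fast} applies, and forces $f'>1$ or $f_+'>1$, respectively. Hence $z>\ell+\sigma$, where $f=f_+$.

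Translate $I$ slightly, so that its endpoints avoid all spectra involved and the map $HF^I(h_1)\to HF^I(h_0)$ is unchanged. By Lemma \ref{lem:agree}, $HF^I(\mathbf F-f_+)\to HF^I(\mathbf F-f)$ is an isomorphism. Since $\mathbf F-f_+\le h_0-\ell$, its composition with $HF^I(\mathbf F-f)\to HF^I(h_0-0)$ vanishes by (F2). So the latter map is zero. As $h_1-f\le\mathbf F-f$, the map $HF^I(h_1-f)\to HF^I(h_0-0)$ is zero too. This contradicts Lemma \ref{lem:kunneth}(2), and completes the proof of Theorem \ref{thm:general}.\qed

\section{Cotangent Bundles and the Proof of Theorem \ref{thm:cot}}\label{sec:cot}

\begin{proof}[Proof of Theorem \ref{thm:cot}]
Let $M$ be the unit codisc bundle, with $L=T_x^*N$ and $L'=T_y^*N$. If $x$ and $y$ are non-conjugate, the barcode contains $(d,\infty)$ by \cite[Section 6]{Gan}, so Theorem \ref{thm:main} applies with $\mu=d$. Such points $y$ are dense, and Lemma \ref{lem:basic}(2) extends the interlinking to all $y\ne x$.

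Replacing $H_t$ by $-H_{T-t}$ reverses the order in both pairs. Exchanging $x$ and $y$ reverses it in one pair. This gives all orderings.

The shortest Reeb chord has length $d$. Hence $\pb(X_0,X_1,Y_0,Y_1)=1/(d(b-a))$ by Lemmas \ref{lem:basic}(3) and \ref{lem:upper}. For $\kappa'<d(b-a)$, take a pair $(F,G)$ from the definition of $\pb$ with $\{F,G\}<1/\kappa'$. Then $G$ has no chord from $X_0$ to $X_1$, and $F$ none from $Y_1$ to $Y_0$, of time-length at most $\kappa'$.
\end{proof}

\begin{remark}\label{rem:Rn}
Take the same four sets in $T^*\R^n$. Let $H$ be complete on a time interval of length $d(b-a)/\Delta$, with $H\le0$ on $Y_0$ and $H\ge\Delta>0$ on $Y_1$. Then $H$ has a chord from $X_0$ to $X_1$. Indeed, the trajectories issuing from $X_0$ fill a compact set. Without changing $H$ near this set, replace it by $\rho(q)H+(1-\rho(q))u(p)$. Here $\rho$ is a cutoff, $u=0$ for $|p|=a$, and $u=\Delta$ for $|p|=b$. After a further cutoff at large $|p|$, the result descends to the cotangent bundle of a large flat torus, where Theorem \ref{thm:cot} applies.
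\end{remark}

For $b/a>C$, a bar $(\mu,C\mu]$ no longer gives any fixed fraction of the bound \eqref{eq:pb}.

\begin{proposition}\label{prop:range}
Let $1<C<C'$ and $0<\eps<1$. There are a fiberwise star-shaped domain $M\subset T^*\mathbb T^2$ and two fibers whose barcode contains a bar $(\mu,C\mu]$, such that for $b/a=C'$ the sets of Theorem \ref{thm:main} satisfy
\[
\pb_{\hM}(X_0,X_1,Y_0,Y_1)\le\frac{\eps}{\mu(b-a)} .
\]
\end{proposition}

\begin{proof}
Let $\varrho\colon\R\to(0,\infty)$ be smooth and equal to $(1+z^2)^{-1/2}$ for large $|z|$. It defines a star-shaped domain $\Omega\subset\R^2$, bounded by the curve $\varrho(z)(1,z)$ and the left half of the unit circle. Fix $C<C''<C'$ and a large $D>C'$. Choose $\varrho$ with exactly three critical points, all nondegenerate, with successive values $C,1,D$. Filling in the dip gives a function $\tilde\varrho$ of the same kind, with $\varrho\le\tilde\varrho\le C''\varrho$, whose only critical value is $D$. Let $\widetilde\Omega$ be its domain. Put $M=\mathbb T^2\times\Omega$ and $\widetilde M=\mathbb T^2\times\widetilde\Omega$, and take the fibers over $0$ and $(\mu,0)$.

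Reeb chords correspond to pairs $(p,v)$, where $v\in(\mu,0)+\Z^2$ is an outer normal to the boundary curve at $p$. The length is $\langle p,v\rangle$. For $v\ne(\mu,0)$ it has a positive lower bound independent of $\mu\in(0,\frac12)$. So for small $\mu$, the domain $\widetilde M$ has no chord shorter than $D\mu$, while $M$ has exactly two, of lengths $\mu$ and $C\mu$. For generic $\mu$ all chords of $M$ are transverse. This holds by construction for horizontal $v$, and by Sard's theorem for the Gauss map otherwise.

We have $\partial M_a\subset\widetilde M_a$, and $\partial M_b$ misses the interior of $\widetilde M_{b/C''}$. Lemma \ref{lem:upper} for $\widetilde M$ gives
\[
\pb_{\hM}(X_0,X_1,Y_0,Y_1)\le\frac1{D\mu(b/C''-a)},
\]
which is the required estimate when $D$ is large.

Finally, the unique shortest chord of $M$ starts a bar at $\mu$. Its right end is either $C\mu$ or at least $D\mu>C'\mu$. In the second case Theorem \ref{thm:main} would contradict the estimate. So the bar is $(\mu,C\mu]$.
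\end{proof}

\section{Discussion}\label{sec:disc}
Our proof uses the ambient Liouville manifold and the exact Lagrangians $L,L'$. It does not treat Legendrians without fillings, so the conjecture remains open in the general Legendrian contact homology setting of \cite{EP22}.

The pointwise condition $\Delta_H\ge0$ enters Item 1 of Theorem \ref{thm:general} through \eqref{eq:sign}, which lets the value of $H$ distinguish the two sides of $S$. We do not know whether the integral condition alone suffices there.

\end{document}
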